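# The genus of a plane curve as a matrix rank: a short proof of the specialization theorem for parametric curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falkensteiner and Sendra proved that a plane curve depending on parameters keeps its geometric genus on a computable Zariski-open set of parameter values, provided it stays irreducible. We give a short proof that never locates a singular point. The number of components and the genus of a reduced plane curve can be read from the ranks of two explicit matrices, whose entries are polynomials in the coefficients of the curve. The theorem follows by taking minors. This also removes the irreducibility hypothesis and gives the exact set of parameters at which degree, irreducibility and genus are preserved.

## 1. Introduction

### Setting and results

We use the setting of [FS]. Let $K$ be a computable field of characteristic zero, let $a=(a_1,\dots,a_\ell)$ be parameters, and let $\gamma$ be algebraic over $K(a)$, with monic minimal polynomial $p$. Let $F\in K(a,\gamma)[x,y]$. Choose a common denominator $D\in K[a]$ for $p$ and $F$, and put
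$$A=K[a,1/D][\gamma].$$

A *specialization* is a $K$-homomorphism $\sigma:A\to\overline K$. Equivalently, it is a point $a^0\in\overline K^{\,\ell}$ with $D(a^0)\neq0$, together with a root $\gamma^0$ of the specialized polynomial $p$. We write $F^\sigma$ for the specialization of $F$. For curves, "irreducible" means absolutely irreducible, and "genus" means geometric genus.

**Theorem 1.** *Let $F$ be irreducible of degree $n$ and genus $g$. Call $\sigma$ good if $F^\sigma$ is irreducible of degree $n$ and genus $g$.*

*(a) The set $\Omega$ of all $a^0$ with $D(a^0)\ne0$ over which every specialization is good is nonempty, Zariski open and computable.*

*(b) Whenever $F^\sigma$ is irreducible of degree $n$, its genus is at most $g$.*

The main theorem of [FS] (Theorem 4.15, with Theorem 4.10 for ordinary singularities) constructs an open set on which $F^\sigma$ has degree $n$ and is *either reducible or* of genus $g$. Part (b) is proved there for ordinary singularities, on a specified open set (Theorem 4.2).

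Section 4 proves the two companion results of [FS], on proper parametrizations and on the partition of the parameter space. The appendix recovers the main theorem for the particular open set defined in [FS]. No result of [FS] is used.

### Previous proofs

The proof in [FS] follows a resolution of singularities through the specialization. It controls gcds, Gröbner bases, conjugate families of singular points, multiplicities, tangents and quadratic transformations, over a tower of field extensions.

Two other routes to an open set of good parameters are well known.

* One can normalize the generic curve and spread it out. This uses the limit and constructibility theorems of [EGA, §§8–9] and the constancy of the genus in smooth proper families. An effective version has to compute the normalization.
* One can require that the branch points of a projection do not collide. This uses the deformation of branched covers, or the good reduction of Puiseux series at all critical points [Fu, PR].

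Both give sufficient conditions only. The openness of the exact locus is also known. It follows from the semicontinuity of the $\delta$-invariant [Te] and from the irreducibility criterion of Noether [No], which Ruppert [Ru] expressed as a rank condition.

### What is new

Our contribution is the explicit rank formula of Proposition 2, for global plane curves with arbitrary singularities, and the resulting proof of Theorem 1. I have not found either in the literature.

The proof needs only textbook facts about a single smooth curve. The only fact used about families is that specialization cannot increase the rank of a matrix. One argument gives irreducibility, genus, semicontinuity and computability. The computation of $\Omega$ involves no factorization, Gröbner basis or blow-up. We make no claim about running time.

The idea that an intersection form detects the genus by its rank comes from singularity theory. It is due to Givental' and Varchenko [GV] and to Cadman, Mond and van Straten [CMS], who obtain equations for the Severi strata in the versal deformation of an irreducible curve germ. Step 2 below is a degree reduction familiar from Abelian integrals [Ga]. Step 3 is the classical duality for differentials of the second kind [Ch]. Both are proved here.

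### The classical input

We use the two Mittag-Leffler theorems for a smooth connected projective curve over an algebraically closed field. They are forms of Riemann–Roch duality; see [Se, Ch. II], or [Fo, §18] over $\mathbb C$.

* **(ML1)** Finitely many prescribed polar parts of differentials belong to a rational differential with no other poles if and only if their residues sum to zero.
* **(ML2)** Finitely many prescribed polar parts $h_P$ of functions belong to a rational function with no other poles if and only if $\sum_P\operatorname{res}_P(h_P\beta)=0$ for every everywhere regular differential $\beta$.

The genus is the dimension of the space of everywhere regular differentials.

## 2. The rank formula

Let $k$ be any algebraically closed field of characteristic zero. Let $f=f_n+\dots+f_0\in k[x,y]$, where $f_i$ is homogeneous of degree $i$ and $n\geq1$. Call $f$ *transversal* if
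$$\varphi(\lambda)=f_n(1,\lambda)$$
has $n$ distinct roots $\lambda_1,\dots,\lambda_n$. Then $f$ is squarefree, and its curve has $n$ smooth branches at infinity:
$$x=1/t,\qquad y=w_\nu(t)/t\qquad(\nu=1,\dots,n).$$
Here $w_\nu\in k[[t]]$ is the unique solution with constant term $\lambda_\nu$ of
$$\varphi(w)+t f_{n-1}(1,w)+\dots+t^nf_0=0. \tag{1}$$

Expand a differential $\alpha$ on the $\nu$-th branch as $\sum_m\alpha_{\nu,m}t^{m-1}dt$, so that $\alpha_{\nu,0}$ is its residue. Define a skew-symmetric pairing by the finite sum
$$\langle\alpha,\beta\rangle=\sum_{\nu=1}^n\ \sum_{m\neq0}\frac{\alpha_{\nu,m}\,\beta_{\nu,-m}}{m}.$$

Let $\omega_1,\dots,\omega_N$ be the forms $x^iy^j\,dx$ with $i+j\le 2n-3$, and let $W$ be their span. (For $n=1$ the list is empty.) Put
$$R=\Big(\sum_{\nu}\lambda_\nu^{\,i}\,(\omega_j)_{\nu,0}\Big)_{0\le i<n,\ 1\le j\le N},\qquad
B=\big(\langle\omega_i,\omega_j\rangle\big),\qquad
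M=\begin{pmatrix}B&R^{T}\\ R&0\end{pmatrix}.$$
Thus $R$ is the matrix of residues, multiplied by an invertible Vandermonde matrix.

**Proposition 2.** *Let $f$ be transversal. Suppose its curve has $c$ irreducible components, whose genera sum to $g$. Then*
$$\operatorname{rank}R=n-c,\qquad \operatorname{rank}M=2(n-c+g). \tag{2}$$

*Proof.* Let $X$ be the disjoint union of the smooth projective models of the components. The branches at infinity are points $P_1,\dots,P_n$ of $X$, with local parameter $t$. They are exactly the poles of $x$, and every component contains at least one. So $Y=X\setminus\{P_1,\dots,P_n\}$ is affine and finite over the $x$-line. Let $\mathcal O$ and $E$ be the spaces of regular functions and regular differentials on $Y$.

**Step 1. Modulo $d\mathcal O$, every $\alpha\in E$ is a polynomial form.**

The $k[x]$-module $E$ is finitely generated, and the forms $y^jdx$ span the rational differentials on $X$ over $k(x)$. Hence $eE\subseteq k[x,y]\,dx$ for some nonzero $e\in k[x]$.

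At each of the finitely many zeros $Q$ of $e$ on $Y$, the form $\alpha$ has a formal primitive. By the Chinese remainder theorem, some $h\in\mathcal O$ agrees with each of these primitives through order $\operatorname{ord}_Q e$. Then $(\alpha-dh)/e$ is regular on $Y$. Therefore $\alpha-dh\in eE\subseteq k[x,y]\,dx$.

**Step 2. Modulo $d\mathcal O$, every polynomial form lies in $W$.**

Let $\eta$ be a polynomial 1-form on the plane, and write $d\eta=r\,dx\wedge dy$. Suppose that $r\ne0$ has degree $m\ge2n-3$, with top homogeneous part $r_m$.

Since $f_n$ is squarefree, its two partial derivatives are coprime forms of degree $n-1$. Their Sylvester matrix is invertible, so they generate all forms of degree at least $2n-3$. Write
$$r_m=b_1\,\partial_xf_n+b_2\,\partial_yf_n,$$
with $b_1,b_2$ homogeneous of degree $m-n+1$. Put
$$s=\frac{\partial_xb_1+\partial_yb_2}{m+2},\qquad \theta=(b_1-xs)\,dy-(b_2-ys)\,dx .$$
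Euler's identity for the form $f_ns$ of degree $m$ gives
$$d(f_n\theta)=\big(r_m+f_n(\partial_xb_1+\partial_yb_2)-(m+2)f_ns\big)\,dx\wedge dy=r_m\,dx\wedge dy .$$
So replacing $\eta$ by $\eta-f\theta$ lowers $\deg r$ and does not change $\eta$ on $Y$.

We may therefore assume that $r=0$ or $\deg r\le2n-4$. Then $\eta$ differs from $-(\int_0^y r\,dy)\,dx\in W$ by a closed polynomial form, and such a form is exact.

**Step 3. The pairing has rank $2g$ on the space $Z\subseteq E$ of forms with no residues.**

For $\alpha,\beta\in Z$ we have
$$\langle\alpha,\beta\rangle=\sum_\nu\operatorname{res}_{P_\nu}\Big(\beta\int\alpha\Big),$$
for any choice of the local primitives $\int\alpha$. By the residue theorem, $\langle d\mathcal O,Z\rangle=0$.

Let $H\subseteq Z$ be the $g$-dimensional space of forms regular on all of $X$. Clearly $\langle H,H\rangle=0$. Consider the map
$$\pi:Z\to H^*,\qquad \alpha\mapsto\langle\alpha,\cdot\rangle .$$

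This map is onto. Indeed, a nonzero $\beta\in H$ has some coefficient $\beta_{\nu,m}\neq0$ with $m>0$. By (ML1) there is an $\alpha\in Z$ whose only polar term is $t^{-m-1}dt$ at $P_\nu$. Then $\langle\alpha,\beta\rangle=-\beta_{\nu,m}/m\ne0$.

Its kernel is $H+d\mathcal O$. Indeed, if $\pi(\alpha)=0$, then (ML2) gives an $h\in\mathcal O$ with the same polar parts as $\int\alpha$, and so $\alpha-dh\in H$.

Choose a basis $\beta_1,\dots,\beta_g$ of $H$, and choose $\alpha_1,\dots,\alpha_g\in Z$ mapping to the dual basis. These $2g$ forms span $Z$ modulo $d\mathcal O$. Their Gram matrix $\left(\begin{smallmatrix}*&I\\-I&0\end{smallmatrix}\right)$ is invertible, which proves the claim.

**Step 4. The ranks.**

By (ML1), the residue vectors of forms in $E$ are the vectors in $k^n$ that sum to zero on each component. They form a space of dimension $n-c$. By Steps 1 and 2, $W$ maps onto $E/d\mathcal O$, and exact forms have no residues. Hence $\operatorname{rank}R=n-c$, and $\ker R$ maps onto $Z/d\mathcal O$. By Step 3, the form $B$ has rank $2g$ on $\ker R$.

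Finally, choose bases in which $R=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. Clearing rows and columns of $M$ with its two identity blocks gives
$$\operatorname{rank}M=2\operatorname{rank}R+\operatorname{rank}(B|_{\ker R})=2(n-c)+2g.\qquad\square$$

## 3. Proof of Theorem 1

We first note that the matrices are given by universal formulas. Treat the coefficients of $f$ as indeterminates. Let $\Delta=\operatorname{Res}(\varphi,\varphi')$, so that $\Delta\neq0$ expresses transversality. Let $\Lambda$ be the ring generated over $\mathbb Q$ by the coefficients and $1/\Delta$.

The leading coefficient of $\varphi$ divides $\Delta$. Hence $\Lambda'=\Lambda[\lambda]/(\varphi)$ is free of rank $n$ over $\Lambda$, and $\varphi'(\lambda)$ is a unit in it. Solving (1) term by term requires division only by $\varphi'(\lambda)$. The sums over $\nu$ are traces from $\Lambda'$ to $\Lambda$. So the entries of $R$ and $M$ are computable elements of $\Lambda$. Multiply both matrices by a power of $\Delta$ to make their entries polynomials.

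To remove the transversality assumption, we move the line at infinity. For $F$ of degree at most $n$, let $F^h=z^nF(x/z,y/z)$. With two new indeterminates $u,v$, put
$$f(x,y)=F^h(x+uy,\ y,\ 1+vx).$$
Write $\Delta_F,R_F,M_F$ for $\Delta,R,M$ evaluated at this $f$. Their entries are polynomials over $\mathbb Q$ in $u$, $v$ and the coefficients of $F$.

**Corollary 3.** *Let $F\in k[x,y]$ have degree at most $n$. Then $F$ is squarefree of degree $n$ if and only if $\Delta_F\neq0$ in $k[u,v]$. In that case the ranks of $R_F$ and $M_F$ over $k(u,v)$ are given by (2), where $c$ and $g$ refer to the curve $F=0$.*

*Proof.* Here $\varphi(\lambda)=F^h(1+u\lambda,\lambda,v)$, and its coefficient of $\lambda^n$ is $F^h(u,1,0)$. If $\varphi$ has $n$ distinct roots, then $F$ has degree $n$ and no repeated factor.

Conversely, let $F$ be squarefree of degree $n$, and choose $u_0$ with $F^h(u_0,1,0)\ne0$. Then $F(x+u_0y,y)$ has degree $n$ in $y$, and its discriminant in $y$ is nonzero at some $x_0\ne0$. This gives $\Delta_F(u_0,1/x_0)\neq0$.

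The substitution $(x,y,z)\mapsto(x+uy,y,z+vx)$ has determinant $1$, so it preserves $c$ and $g$. By Proposition 2, the ranks are given by (2) at every point of the dense open set $\Delta_F\ne0$ of $k^2$. They are therefore the same over $k(u,v)$. $\square$

**Proof of Theorem 1.** Corollary 3, applied over the algebraic closure of $K(a)$, gives
$$\Delta_F\neq0,\qquad \operatorname{rank}R_F=n-1,\qquad \operatorname{rank}M_F=2(n-1+g).$$
The formation of $\Delta_F,R_F,M_F$ commutes with $\sigma$, and ranks cannot increase under $\sigma$. Corollary 3 applied to $F^\sigma$ now gives (b).

It also shows that $\sigma$ is good exactly when all three of the following stay nonzero under $\sigma$:

* the polynomial $\Delta_F$;
* some minor of $R_F$ of size $n-1$;
* some minor of $M_F$ of size $2(n-1+g)$.

(A minor of size zero is $1$.) Form all products of three such factors, and let $\mu_0,\dots,\mu_q\in A$ be their coefficients with respect to $u,v$. The $\mu_i$ are not all zero, and $\sigma$ is good if and only if some $\sigma(\mu_i)\ne0$.

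To eliminate $\gamma$, take the norm
$$\mathcal N(a,z)=\operatorname{Norm}_{K(a,\gamma,z)/K(a,z)}\Big(\sum_i\mu_iz^i\Big)\in K[a,1/D][z].$$
It is nonzero, and
$$\mathcal N(a^0,z)=\prod_{\gamma^0}\ \sum_i\mu_i(a^0,\gamma^0)z^i,$$
where the roots $\gamma^0$ are counted with multiplicity. Hence
$$\Omega=\{a^0:\ D(a^0)\neq0,\ \ \mathcal N(a^0,z)\ne0\text{ in }\overline K[z]\}.$$
This set is nonempty, open and computable. $\square$

**Example** ([FS, Example 6.3]). Let $F=x^3+a_1x^2+y^3+a_2a_3$, and write $a_1=3s$ and $a_2a_3=3b$. This polynomial is already transversal. Its branches are
$$y=\lambda t^{-1}(1+3st+3bt^3)^{1/3},\qquad \lambda^3=-1.$$
The residues of $y\,dx,\ xy\,dx,\ y^2dx,\ xy^2dx$ are
$$\lambda s^2,\qquad -\tfrac13\lambda(3b+5s^3),\qquad -\tfrac13\lambda^2(6b+4s^3),\qquad \tfrac13\lambda^2(6sb+7s^4).$$
So $\operatorname{rank}R=2$, and the curve is irreducible, unless $s=b=0$. The forms
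$$\alpha=(3b+5s^3+3s^2x)\,y\,dx,\qquad \beta=\big(6sb+7s^4+(6b+4s^3)x\big)\,y^2dx$$
have no residues, and
$$\langle\alpha,\beta\rangle=-\tfrac{27}{2}\,b^2(3b+4s^3)^2.$$
Thus the cubic is irreducible of genus $1$ whenever $a_2a_3(27a_2a_3+4a_1^3)\neq0$. This is the open set found in [FS].

## 4. Parametrizations and the partition of the parameter space

For the next theorem, $A$ may be any finitely generated domain over $K$. Let $F\in A[x,y]$ be irreducible, with a proper (that is, birational) parametrization
$$\mathcal P=(p_1/q_1,\ p_2/q_2),$$
where $p_i,q_i\in A[t]$ are coprime over the fraction field of $A$. Let $n_i$ be the degree of the rational function $p_i/q_i$, with constants having degree $0$. If $n_1,n_2\geq2$, put
$$G_i=\frac{p_i(s)q_i(t)-p_i(t)q_i(s)}{s-t},\qquad \rho(s)=\operatorname{Res}_t(G_1,G_2).$$
Otherwise put $\rho=1$.

**Theorem 4.** *Suppose that $F^\sigma,q_1^\sigma,q_2^\sigma,\rho^\sigma$ are nonzero and that $p_i^\sigma/q_i^\sigma$ has degree $n_i$ for $i=1,2$. Then $F^\sigma$ is irreducible and $\mathcal P^\sigma$ parametrizes it properly. Moreover, one can compute a nonzero $\mu\in A$ such that these hypotheses hold whenever $\sigma(\mu)\ne0$.*

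*Proof.* We use a degree count, as [FS] do. Let $(\xi_1,\xi_2)\in k(t)^2$ be a nonconstant pair with irreducible equation $C$, and let $e=[k(t):k(\xi_1,\xi_2)]$. The tower law gives
$$\deg\xi_1=e\deg_yC,\qquad \deg\xi_2=e\deg_xC. \tag{3}$$
(If $\xi_i$ is constant, both sides of its equation are zero.) Applied to $\mathcal P$, this gives $n_1=\deg_yF$ and $n_2=\deg_xF$.

Now let $C$ and $e$ belong to $\mathcal P^\sigma$. Then $C$ divides $F^\sigma$. If $e=1$, then (3) shows that $C$ has the same partial degrees as $F$, so $F^\sigma$ is a constant multiple of $C$. It remains to prove that $e=1$.

If some $n_i\leq1$, then one of $n_1,n_2$ equals $1$, because an irreducible polynomial in one variable is linear. Then (3) gives $e=1$. Otherwise, suppose $e>1$. For almost every $s_0$ there is a $t_0\neq s_0$ with $\mathcal P^\sigma(t_0)=\mathcal P^\sigma(s_0)$. Both $G_i^\sigma$ vanish at $(s_0,t_0)$. Since $\rho\in(G_1,G_2)$, we get $\rho^\sigma(s_0)=0$ for almost every $s_0$, a contradiction.

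For the last assertion, we check that $\rho\neq0$. Otherwise $G_1$ and $G_2$ have a common zero $(s_0,t_0)$ for almost every $s_0$. Properness forces $t_0=s_0$ for almost every $s_0$. But $G_1(s,s)=p_1'q_1-p_1q_1'$ is a nonzero polynomial.

Now let $\mu$ be the product of a nonzero coefficient of $F$, a nonzero coefficient of $\rho$, the leading coefficients of the nonzero $p_i$ and $q_i$, and the resultants $\operatorname{Res}(p_i,q_i)$ for which $n_i>0$. $\square$

The conditions defining $\Omega_{\mathrm{proper}(\mathcal P)}$ in [FS, Definition 5.4] include the nonvanishing of $F^\sigma$, of $\rho^\sigma$, and of these leading coefficients and resultants. So Theorem 4 gives [FS, Theorem 5.5] on that same set. For lines, [FS] require instead that a linear parametrization stay nonconstant and that the curve stay a line. The conclusion is then immediate.

We return to the ring $A$ of Section 1. Since $F^\sigma$ can depend on $\gamma^0$, we partition the set of pairs $(a^0,\gamma^0)$. When there is no $\gamma$, this is a partition of the parameter space, with $D=0$ as one further piece on which the specialization is undefined.

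**Theorem 5** (cf. [FS, Section 6]). *For any $F\in A[x,y]$, there is a computable finite partition of the specializations into constructible sets, on each of which one of the following holds throughout:*

1. *$F^\sigma$ is constant;*
2. *$F^\sigma$ is reducible;*
3. *$F^\sigma$ is irreducible of a fixed positive genus;*
4. *$F^\sigma$ is irreducible of genus zero, and is properly parametrized by specializing one given parametrization with algebraic coefficients.*

Producing the parametrizations in case 4 uses, as in [FS], the standard algorithms for decomposing a variety and for parametrizing a single curve of genus zero [SWP]. Separating the four cases needs neither.

*Proof.* Partition first by the degree $n$ of $F^\sigma$. On a piece with $n\geq1$, discard the terms of $F$ of higher degree. Partition further by the vanishing of $\Delta_F$ and by the ranks of $R_F$ and $M_F$. By Corollary 3, this separates the four cases and fixes the genus.

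Let $S$ be a constructible subset, defined over $K$, of a piece of genus zero. Let $V$ be a $K$-irreducible component of its closure. The generic point of $V$ satisfies the equations and inequations defining the piece. By Corollary 3, $F$ defines an irreducible curve of genus zero over $K(V)$.

Compute a proper parametrization over a finite extension $K(V)(\delta)$. Choose a common denominator $D'\in K[V]$ for it and for the minimal polynomial of $\delta$. Apply Theorem 4 to the ring $K[V][1/D'][\delta]$. Wherever $D'$ and the norm of $\mu$ are nonzero on $V$, the parametrization specializes properly, for every choice of the value of $\delta$.

Do this for each $V$, removing the treated points from $S$ in turn. What remains has smaller dimension, and we conclude by induction. $\square$

## Appendix. The particular open set of [FS]

Theorem 1 finds all good parameters, so it makes the set $\Omega_{\mathrm{genus}(F)}$ of [FS] unnecessary. For completeness, we check the literal statement of [FS, Theorem 4.15]: if $\sigma$ lies over that set and $F^\sigma$ is irreducible, then its genus is $g$. Nothing above depends on this appendix.

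In [FS], linear and quadratic transformations turn $F$ into a polynomial $G$ with only ordinary singularities, after enlarging $\gamma$. Their Definitions 4.8, 4.11 and 4.14 require the data of this computation to be defined at $\sigma$, and include the following conditions.

1. $F$ and $G$ keep their degrees. The linear transformations stay invertible, and no coordinate divides a specialized quadratic transform.
2. The Gröbner bases giving the two univariate eliminants of $(G,G_x,G_y)$ specialize. So does the basis $\{A_0(x),\,y-B_0(x)\}$ of the ideal obtained by adding their squarefree parts. The eliminants and $A_0$ keep their degrees.
3. The gcd of $G^h,G^h_y,G^h_z$ at $(1,t,0)$ keeps its degree, and a resultant condition keeps its cofactors without a common root. If $(0:1:0)$ is not singular, a first derivative stays nonzero there.
4. At each $r$-fold point of $G$, the discriminant of the Taylor form of degree $r$ stays nonzero.

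By condition 1, $G^\sigma$ is the strict transform of $F^\sigma$ under a birational map. So it is irreducible and has the same genus as $F^\sigma$.

Extend $\sigma$ to a place of $\overline{K(a)}$. An affine singular point of $G^\sigma$ is a zero of the specialized eliminants. It is therefore a zero of their specialized squarefree parts, and hence of $A_0^\sigma$ and $y-B_0^\sigma$. A singular point $(1:t:0)$ gives a root of the specialized gcd. So, by conditions 2 and 3, every singular point of $G^\sigma$ is the specialization of a singular point of $G$. By condition 4, it is ordinary and has the same multiplicity.

The formula $\binom{\deg G-1}{2}-\sum_P\binom{r_P}{2}$ for the genus of a curve with ordinary singularities now shows that $G^\sigma$ has genus at least $g$. Theorem 1(b) gives the reverse inequality. $\square$
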